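\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\pf{\noindent{\bf Proof.\quad}}\def\endpf{\hfill$\Box$\medskip}
\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\bu{\mathbf u}\def\bd{\mathbf d}\def\be{\mathbf e}\def\bN{\mathbf N}
\def\la{\lambda}\def\ve{\varepsilon}
\def\cT{\mathcal T}\def\cH{\mathcal H}\def\cD{\mathcal D}\def\fe{\mathfrak e}
\begin{document}

\title{Singularity formation for all axisymmetric Poiseuille flows of the full Ericksen-Leslie system with anchoring angle beyond $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every regular axisymmetric Poiseuille flow of the full hyperbolic Ericksen-Leslie system, with one elastic constant, blows up on the axis in finite time if the director turns by more than $\pi$ between the axis and the wall. The size and shape of the data are arbitrary, the Leslie coefficients are general, and the angle $\pi$ is sharp.
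\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid whose elongated molecules share a local mean direction, the director $\bd\in\mathbb S^2$. The theory of Ericksen \cite{Er} and Leslie \cite{Le} couples the director to the fluid velocity $\bu$. For the elastic energy density $\frac12|\nabla\bd|^2$ the equations are
\begin{equation}\label{EL}
\begin{cases}
\dot\bu+\nabla P=\nabla\cdot\sigma-\nabla\cdot(\nabla\bd\odot\nabla\bd),\qquad \nabla\cdot\bu=0,\\
\nu\ddot\bd+\gamma_1\bN+\gamma_2D\bd=\Delta\bd+\gamma\bd,\qquad |\bd|=1.
\end{cases}
\end{equation}
The dot is the material derivative, $\nu>0$ is the inertia, and $\gamma$ is a Lagrange multiplier. The symmetric and skew parts of $(\partial_j\bu^i)$ are $D$ and $\omega$, and $\bN=\dot\bd-\omega\bd$. The Leslie stress is
\[
\sigma=\alpha_1(\bd\cdot D\bd)\bd\otimes\bd+\alpha_2\bN\otimes\bd+\alpha_3\bd\otimes\bN+\alpha_4D+\alpha_5D\bd\otimes\bd+\alpha_6\bd\otimes D\bd .
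\]
We assume the usual compatibility, Parodi and dissipation relations
\begin{equation}\label{leslie}
\begin{gathered}
\gamma_1=\alpha_3-\alpha_2>0,\qquad \gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3,\qquad \alpha_4>0,\\
2\alpha_1+3\alpha_4+2\alpha_5+2\alpha_6>0,\qquad \gamma_1(2\alpha_4+\alpha_5+\alpha_6)>\gamma_2^2 .
\end{gathered}
\end{equation}

For $\nu>0$, local solutions and small global solutions are constructed in \cite{JiL,CW,HJLZ}. Much less is known for large data. Chen, Huang and Liu \cite{CHL} found cusp singularities in one dimension, for unequal elastic constants. Chen, Huang and Xu \cite{CHX} introduced the axisymmetric Poiseuille problem for one special choice of Leslie coefficients. They constructed blowup from well-prepared data near a concentrated harmonic map of winding number $k\ge4$. Their equations are an exact reduction of \eqref{EL} only when $k=1$ (see Appendix \ref{appA}). For $k=1$ and the same coefficients, Chen, Huang, Xu and Zhang \cite{CHXZ} obtained global weak solutions and showed that a harmonic map bubbles off at the first singular time, if there is one.

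For $\nu=0$, the model result on large data is due to Chang, Ding and Ye \cite{CDY}: a corotational harmonic map heat flow on the disk blows up in finite time whenever its boundary angle exceeds $\pi$. The proof uses the maximum principle. Singularities of parabolic liquid crystal models are studied in \cite{HV,HLLW,LLWWZ}.

Our goal is to prove the Chang-Ding-Ye criterion for \eqref{EL}, which has no maximum principle. Take $\nu=1$, use cylindrical coordinates $(r,\theta,z)$, and consider
\begin{equation}\label{ansatz}
\bu=(0,0,v(r,t)),\qquad P=P(r,t),\qquad
\bd=(\sin\phi\cos\theta,\sin\phi\sin\theta,\cos\phi),\quad \phi=\phi(r,t).
\end{equation}
Then \eqref{EL} reduces to
\begin{equation}\label{sys}
\begin{cases}
\displaystyle v_t=\frac1r\Big(r\big(g(\phi)v_r+h(\phi)\phi_t\big)\Big)_r,\\[2mm]
\displaystyle \phi_{tt}+\gamma_1\phi_t+h(\phi)v_r=\cT(\phi):=\frac1r(r\phi_r)_r-\frac{\sin2\phi}{2r^2}.
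\end{cases}
\end{equation}
The functions $g,h$ are given in \eqref{gh}. We only use that they are smooth and $\pi$-periodic, and that for some $c_*>0$
\begin{equation}\label{pos}
g(\phi)\xi_1^2+2h(\phi)\xi_1\xi_2+\gamma_1\xi_2^2\ge c_*(\xi_1^2+\xi_2^2)\qquad\text{for all }\phi,\xi_1,\xi_2 .
\end{equation}
The coefficients of \cite{CHX,CHXZ} give $g=h=1$ and $\gamma_1=2$. We work in a tube of radius $0<R\le\infty$, with
\begin{equation}\label{ibc}
(v,\phi,\phi_t)|_{t=0}=(v_0,\phi_0,\phi_1),\qquad \phi(0,t)=0,\quad \phi(R,t)=\Theta,\quad v(R,t)=0 .
\end{equation}
The anchoring angle $\Theta$ is the total rotation of the director from the axis to the wall. If $R=\infty$, finite energy forces $\Theta\in\pi\Z$. The energy is
\[
E(t)=\int_0^R\Big(\fe+\frac{v^2}2\Big)r\,dr,\qquad \fe=\frac12\Big(\phi_t^2+\phi_r^2+\frac{\sin^2\phi}{r^2}\Big).
\]
Admissible data and strong solutions, at the $H^2$ level, are defined in Section \ref{sec2}. Every admissible datum has a unique strong solution on a maximal interval $[0,T^*)$. Smooth solutions in a bounded tube are strong solutions.

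\begin{theorem}\label{main}
Let $0<R\le\infty$ and $|\Theta|>\pi$. Then every strong solution of \eqref{sys}, \eqref{ibc} has $T^*<\infty$, and the director becomes discontinuous on the axis:
\[
\limsup_{r\to0,\ t\to T^*}|\phi(r,t)|>0 .
\]
If $1\le R<\infty$, then $T^*\le CR^2$. The constant $C$ depends only on the coefficients, an upper bound for $E(0)$, and a positive lower bound for $|\Theta|-\pi$.
\end{theorem}

The angle $\pi$ cannot be lowered.

\begin{theorem}\label{sharp}
If $R<\infty$ and $|\Theta|<\pi$, then all admissible data whose energy is close enough to its minimum $1-\cos\Theta$ give global strong solutions. If $R=\infty$, a global strong solution exists if and only if $|\Theta|\le\pi$.
\end{theorem}

\begin{remark}\rm
(1) Theorem \ref{main} applies, for example, to the state of rest $\phi_0=\Theta r/R$, $\phi_1=v_0=0$. For these data $R^2$ is the true order of the lifespan (Remark \ref{lower}).

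(2) Parabolic scaling turns the tube of radius $R$ into the unit tube with $\nu=R^{-2}$. So the lifespan in the unit tube is bounded uniformly for $0<\nu\le1$.

(3) The choice $h=0$, $v=0$ is allowed by \eqref{pos}. It gives the same criterion for damped corotational wave maps.

(4) We do not settle the endpoint $|\Theta|=\pi$ in a bounded tube, and we do not determine the blowup rate.
\end{remark}

Without damping and flow, the second equation of \eqref{sys} is the corotational $O(3)$-$\sigma$ model
\begin{equation}\label{WM}
\psi_{tt}=\cT(\psi).
\end{equation}
Struwe \cite{St} showed that its singularities form by bubbling. Blowup solutions near a single harmonic map were constructed by Krieger, Schlag and Tataru \cite{KST}, by Rapha\"el and Rodnianski \cite{RR}, and for $k\ge4$ by Rodnianski and Sterbenz \cite{RS}. Soliton resolution is due to Duyckaerts, Kenig, Martel and Merle \cite{DKMM} and to Jendrej and Lawrie \cite{JL2}.

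When $|\Theta|>\pi$ there is no equilibrium, so one expects concentration. The difficulty is to show that it cannot take infinite time, although there may be many bubbles and the remainder is controlled only in the energy norm. Using the rigidity theorem of \cite{DKMM}, we show that a long-lived solution stays near a chain of harmonic maps on a long time interval. Since $|\Theta|>\pi$, two neighbors in the chain have the same orientation, and the outer one pushes the inner one toward the axis. The main new tool is a monotonicity formula at the energy level, Proposition \ref{mono}. It shows that neither the remainder nor the smaller bubbles can balance this force. The viscous forces are time derivatives up to errors controlled by the dissipation, so they cannot balance it either.

Several ideas come from earlier work. The integrated velocity in Lemma \ref{lemH} is from \cite{CHL,CHX}. The correction of a modulation parameter by a virial term follows Jendrej and Lawrie \cite{JL1} and, for $k=1$, Rodriguez \cite{Ro}. Their truncated corrections leave a small quadratic error divided by the scale of the bubble, which is too large for us. We remove it with a Morawetz weight, in the spirit of \cite{RS}, and a further nonlocal correction. The multiplier $\sin2\phi$ in Section \ref{sec4} is that of Jia and Kenig \cite{JK}.

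Section \ref{sec2} contains the energy estimates. Section \ref{sec3} fixes notation and states a local form of the main result. Section \ref{sec4} constructs the bubble trajectories. Sections \ref{sec5} and \ref{sec6} prove the monotonicity formula, and Section \ref{sec7} proves the theorems. The appendices derive \eqref{sys} and give the local theory.

\section{Energy estimates}\label{sec2}

We write $\|\cdot\|$ for the norm of $L^2=L^2((0,R),r\,dr)$, and
\[
\|f\|_{\cH}^2=\|f_r\|^2+\|f/r\|^2,\qquad \Delta_1=\partial_r^2+r^{-1}\partial_r-r^{-2}.
\]
Then $\|f\|_\infty\le\|f\|_\cH$. Let $V_1$ consist of the functions in $L^2\cap\cH$ that vanish at $r=R$, and let $V_0$ consist of the radial functions in $H^1_0$ of the disk of radius $R$. The shear stress and the viscous torque are
\[
\Sigma=g(\phi)v_r+h(\phi)\phi_t,\qquad F=-\gamma_1\phi_t-h(\phi)v_r .
\]
Thus $v_t=r^{-1}(r\Sigma)_r$ and $\phi_{tt}=\cT(\phi)+F$.

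Finite energy data with $\phi_0(0)=0$ and $\phi_0(R)=\Theta$ are \emph{admissible} if
\begin{equation}\label{adm}
\Delta_1\phi_0\in L^2,\qquad \phi_1\in V_1,\qquad v_0\in V_0,\qquad r^{-1}(r\Sigma)_r|_{t=0}\in L^2 .
\end{equation}
A solution is \emph{strong} if, on compact time intervals,
\[
\phi-\phi_0\in W^{1,\infty}_tV_1\cap W^{2,\infty}_tL^2,\qquad \Delta_1\phi\in L^\infty_tL^2,\qquad v\in H^1_tV_0\cap W^{1,\infty}_tL^2 .
\]
The following proposition is proved in Appendix \ref{appB}.

\begin{proposition}\label{lwp}
Admissible data have a unique maximal strong solution. There is $\delta_0>0$, depending only on an upper bound for $E(0)$, such that $T^*<\infty$ implies $\limsup_{r\to0,\,t\to T^*}|\phi|\ge\delta_0$.
\end{proposition}

Outside Sections \ref{sec5} and \ref{sec6}, the constants $C$ may depend on the coefficients and on an upper bound for the energy.

\begin{lemma}\label{energy}
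A strong solution satisfies $|\phi|\le C$ and
\begin{equation}\label{en}
E(t)+c_*\int_0^t\big(\|\phi_t\|^2+\|v_r\|^2\big)dt'\le E(0).
\end{equation}
For every Lipschitz function $0\le\zeta(r)\le1$,
\begin{equation}\label{locen}
\Big|\frac d{dt}\int\zeta\,\fe\,r\,dr\Big|\le C\big(\|\phi_t\|^2+\|v_r\|^2\big)+C\|\zeta'\|_\infty\|\phi_t\| .
\end{equation}
\end{lemma}

\pf Test the two equations with $v$ and $\phi_t$ and use \eqref{pos} to get \eqref{en}. The derivative in \eqref{locen} equals $\int(\zeta F-\zeta'\phi_r)\phi_t\,r\,dr$. The bound on $\phi$ follows from
\begin{equation}\label{bog}
\Big|\int_{\phi(r_1)}^{\phi(r_2)}|\sin\xi|\,d\xi\Big|\le\int_{r_1}^{r_2}\fe\,r\,dr .
\end{equation}
\endpf

The $L^2$ bound on $F$ is not enough for us, because we will test $F$ against a function that is not uniformly bounded in $L^2$. We also need its structure.

\begin{lemma}\label{lemH}
Let $H=r^{-1}\int_0^rv\,r'dr'$, $\beta=h/g$, and $\Gamma(\phi)=\int_0^\phi(\gamma_1-h^2/g)$. Then $\|H\|_\infty+\|H/r\|\le2\|v\|$ and
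\begin{equation}\label{Fform}
F=-\partial_t\big(\Gamma(\phi)+\beta(\phi)H\big)+\beta'(\phi)\phi_tH .
\end{equation}
\end{lemma}

\pf The first equation of \eqref{sys} shows that $r(H_t-\Sigma)$ is independent of $r$. It vanishes because $1/r$ is not in $L^2$ near the axis. So $v_r=(H_t-h\phi_t)/g$, which gives \eqref{Fform}. The bounds follow from the Cauchy-Schwarz inequality and from Minkowski's inequality applied to $H/r=\int_0^1v(\xi r)\xi\,d\xi$. \endpf

\section{Basic setup and main results on singularity formation}\label{sec3}

Let $Q(y)=2\arctan y$ and $Q_\la(r)=Q(r/\la)$, so that $\la$ is a length. In the variable $s=\log y$, the function $J=\sin Q=2y/(1+y^2)$ satisfies
\begin{equation}\label{QJ}
Q_s=J,\qquad J_{ss}=J\cos2Q,\qquad yJ=1-\cos Q,\qquad (yJ)_s=J^2 .
\end{equation}
For a finite energy solution of $\cT(\psi)=0$ on an interval $(0,R)$, the constant $r^2\psi_r^2-\sin^2\psi$ must vanish. Hence
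\begin{equation}\label{stat}
\psi=m\pi\quad\text{or}\quad\psi=m\pi\pm Q_\la,\qquad m\in\Z,\ \la>0 .
\end{equation}
We use the following rigidity theorem.

\begin{theorem}[{\cite[Theorem 1]{DKMM}}]\label{rigid}
Let $\psi$ be the solution of \eqref{WM} in $\{r>|t|\}$ with finite energy data on $(0,\infty)$. If the data are not those of a stationary solution, then
\[
\int_{|t|}^\infty\Big(\psi_t^2+\psi_r^2+\frac{\sin^2\psi}{r^2}\Big)r\,dr
\]
has a positive lower bound for all $t>0$ or for all $t<0$.
\end{theorem}

\subsection{Main results}

Theorem \ref{main} will follow from a local statement: a regular solution cannot keep its angle beyond $\pi$ at any one radius for long.

\begin{theorem}\label{local}
For all $E_0,\delta_*>0$ there is $C_*$ with the following property. Let $(v,\phi)$ be a strong solution on $[0,T]$ with $E(0)\le E_0$, in a tube of finite or infinite radius. Let $1\le R<\infty$ be at most the radius of the tube. If
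\[
|\phi(R,t)|\ge\pi+\delta_*\qquad\text{for }0\le t\le T,
\]
then $T\le C_*R^2$.
\end{theorem}

Suppose that this fails. Then there are counterexamples $(v_n,\phi_n)$ with radii $R_n\ge1$ and times $T_n\ge2n^2R_n^2$. By \eqref{en}, one of $n$ disjoint intervals of length $2nR_n^2$ carries dissipation at most $C/n$. After a translation in time, the solutions are defined on $I_n=[-nR_n^2,nR_n^2]$, have energy at most $E_0$, and satisfy
\begin{equation}\label{seq}
\int_{I_n}\big(\|\partial_t\phi_n\|^2+\|\partial_rv_n\|^2\big)dt\to0,\qquad |\phi_n(R_n,t)|\ge\pi+\delta_* .
\end{equation}
We describe this sequence in Section \ref{sec4} and reach a contradiction in Section \ref{sec7}.

\section{Trajectories $\la_j(t)$ and stability of the bubble decomposition}\label{sec4}

We first show that the solutions are asymptotically stationary at every scale and at every time.

\begin{lemma}\label{static}
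Let $|t_n|\le LR_n^2$ with $L$ fixed, let $0<\mu_n\le R_n$, and put $\tau_n=\mu_n(1+\mu_n)$. Along a subsequence, $R_n/\mu_n\to R_*\in[1,\infty]$ and
\[
\psi_n(r,t):=\phi_n(\mu_nr,t_n+\tau_nt)\to\psi(r)
\]
locally uniformly on $(0,R_*)\times\R$, where $\psi$ has the form \eqref{stat}. Moreover,
\begin{equation}\label{strong}
\big(\phi_n(\mu_n\cdot,t_n),\ \mu_n\partial_t\phi_n(\mu_n\cdot,t_n)\big)\to(\psi,0)\quad\text{in }(H^1\times L^2)_{\rm loc}(0,R_*).
\end{equation}
\end{lemma}

\pf {\bf Case 1: $\inf\mu_n>0$.} The rescaled equation is
\[
(1+\mu_n)^{-2}\partial_t^2\psi_n=\cT(\psi_n)+F_n .
\]
By \eqref{seq}, $\partial_t\psi_n$ and $F_n$ tend to zero in $L^2_tL^2$. With the energy bound this gives local equicontinuity. So a subsequence converges to a stationary solution $\psi$ of finite energy. Testing the equation with a space-time cutoff times $\psi_n-\psi$ shows that
\begin{equation}\label{H1st}
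\psi_n\to\psi\quad\text{in }H^1_{\rm loc}((0,R_*)\times\R).
\end{equation}
For a cutoff $\zeta\in C_c^\infty(0,R_*)$, the average of $\int\zeta(r/\mu_n)\fe\,r\,dr$ over $[t_n,t_n+\tau_n]$ therefore tends to the corresponding energy of $\psi$. By \eqref{locen}, its oscillation on this interval is $o(1+\sqrt{\tau_n}/\mu_n)=o(1)$. So the local energies converge at time $t_n$. Together with weak convergence, this gives \eqref{strong}.

\medskip\noindent{\bf Case 2: $\mu_n\to0$.} Since $\tau_n/\mu_n\to1$, we may use $\mu_n$ as the unit of time. Then
\[
\partial_t^2\psi_n=\cT(\psi_n)+F_n,\qquad \int_{|t|\le1/\mu_n}\|F_n\|\,dt\to0 .
\]
A subsequence converges locally uniformly to a bounded finite energy solution $\psi(r,t)$ of \eqref{WM} on $(0,\infty)\times\R$. We may assume that the Cauchy data at $t=0$ converge weakly. The functions $P_n^\pm=(\partial_t\mp\partial_r)(\sqrt r\,\psi_n)$ satisfy
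\begin{equation}\label{char}
(\partial_t\pm\partial_r)P_n^\pm=\sqrt r\,F_n+r^{-3/2}\big(\tfrac14\psi_n-\sin\psi_n\cos\psi_n\big).
\end{equation}
Define $P^\pm$ from $\psi$ in the same way.

Fix $M>1$, and let $p_n(t)$ be the norm of $P^+_n(\cdot,t)$ in $L^2((t,t+M),dr)$. Integration along characteristics gives
\[
p_n(t)\le p_n(t')+C\sqrt{M/t}+o(1),\qquad 1\le t\le t'\le 1/(2\mu_n).
\]
In the original scale, the average of $p_n(t')^2$ over $1/4\le\mu_nt'\le1/2$ is a constant times an integral over the strip
\[
\{\,1/4\le t-t_n\le1/2,\quad 0<r-(t-t_n)<M\mu_n\,\}.
\]
The area of this strip tends to zero. The integrands are uniformly integrable by \eqref{H1st}, applied at scale $1$. So the average tends to zero, and
\begin{equation}\label{out}
\limsup_n p_n(t)\le C\sqrt{M/t}\qquad(t\ge1).
\end{equation}
By weak convergence, $P^+$ obeys the same bound.

By \eqref{char} and locally uniform convergence, for each fixed $t\geq1$,
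\[
(P_n^+-P^+)(\xi+t,t)-(P_n^+-P^+)(\xi,0)\to0\quad\text{in }L^2(1/M<\xi<M).
\]
Use \eqref{out} and then let $t\to\infty$. This shows that $P^+_n(\cdot,0)\to P^+(\cdot,0)$ strongly in $L^2_{\rm loc}$. The argument for $P^-$ is the same, with negative times. So the Cauchy data converge strongly.

Next we show that $\psi$ does not radiate. On $(t,t+M)$, the $L^2(dr)$ norm of $P^+(\cdot,t)$ tends to zero as $t\to\infty$, by \eqref{out}. By \eqref{char}, the norm of $P^-(\cdot,t)$ there is at most
\[
\|P^-(\cdot,0)\|_{L^2((2t,2t+M),dr)}+C\sqrt{M/t}\to0 .
\]
So the energy of $\psi$ on $(t,t+M)$ tends to zero. The energy on $r>t+M$ is at most the initial energy on $r>M$, which is small for large $M$. Hence the energy on $r>|t|$ tends to zero as $t\to+\infty$, and likewise as $t\to-\infty$.

In $\{r>|t|\}$ the solution is determined by its data, because domains of dependence there avoid the axis. Theorem \ref{rigid} now shows that $\psi$ is stationary in $\{r>|t|\}$. The argument applies with $t_n+\mu_nt_0$ in place of $t_n$, for any $t_0$. So $\psi$ is stationary everywhere. \endpf

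Apply the lemma with $t_n=0$ and $\mu_n=R_n$, and call the limit $\phi_\infty$. The convergence is uniform up to $r=1$ by the energy bound, so
\begin{equation}\label{top}
|\phi_\infty(1)|\ge\pi+\delta_* .
\end{equation}
Write $\phi_\infty=\phi_\infty(0)+\iota_*Q_{\la_*}$ with $\iota_*\in\{0,\pm1\}$, taking $\la_*=1$ if $\iota_*=0$. Fix $L=1+\la_*(1+\la_*)$. Fix $0<r_*<1/2$ such that $\cos\phi_\infty\ne0$ on $(0,2r_*]$.

\begin{proposition}\label{bubbles}
Along a subsequence there are an integer $K\ge0$, signs $\iota_1,\dots,\iota_K$, and positive functions $\la_j(t)=\la_{j,n}(t)$ with the following properties. Put $\iota_{K+1}=\iota_*$, $\la_{K+1}=\la_*R_n$, and
\[
w_n=\phi_n-\sum_{j=1}^{K+1}\iota_jQ_{\la_j(t)} .
\]
Then $\phi_\infty(0)=\pi(\iota_1+\dots+\iota_K)$. As $n\to\infty$, uniformly for $|t|\le LR_n^2$,
\begin{gather}
\frac{\la_j(t)}{\la_{j+1}(t)}\to0,\qquad \limsup_{t'\to t}\Big|\log\frac{\la_j(t')}{\la_j(t)}\Big|\to0\qquad(1\le j\le K),\label{scales}\\
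\sup_{r\le r_*R_n}|w_n|+\int_0^{r_*R_n}\Big((\partial_t\phi_n)^2+(\partial_rw_n)^2+\frac{w_n^2}{r^2}\Big)r\,dr\to0 .\label{rem}
\end{gather}
\end{proposition}

\pf Lemma \ref{static} holds for arbitrary sequences of times and scales. So the conclusions drawn from it below are uniform in $t$.

\medskip\noindent{\bf Step 1.} Let $Z_n(t)=\{r\le2r_*R_n:\cos\phi_n(r,t)=0\}$. All its points are $o(R_n)$. By Lemma \ref{static} there are $M_n\to\infty$ such that, for each $r'\in Z_n(t)$, the function $\phi_n(r'\cdot,t)$ is within $o(1)$ of some $m\pi\pm Q$ on $[1/M_n,M_n]$. Thus $Z_n(t)$ splits into clusters. In the variable $\log r$ their diameters tend to zero and their mutual distances tend to infinity. Each cluster has a sign, the direction in which $\phi_n$ crosses it. By \eqref{bog}, the number of clusters is bounded.

The function $\phi_n$ is continuous up to the axis, where it vanishes. So for $t'$ near $t$, the set $Z_n(t')$ lies in a small neighborhood of $Z_n(t)$, and each crossing persists with its direction. The number of clusters and their signs are therefore locally constant in $t$, hence constant. Along a subsequence they do not depend on $n$. Let $\la_j(t)$ be the largest point of the $j$-th cluster, counted from the axis. This gives \eqref{scales} and the formula for $\phi_\infty(0)$.

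Between clusters, $\phi_n$ stays within $\pi/2$ of one multiple of $\pi$. At a scale separated from all of $\la_1,\dots,\la_{K+1}$, the limit in Lemma \ref{static} has no crossing, so it equals that multiple. It follows that $w_n\to0$ uniformly on $r\le2r_*R_n$. By \eqref{strong}, the $\cH$ norm of $w_n$ tends to zero on each region $\la_j/M\le r\le\min(M\la_j,2r_*R_n)$ with $M$ fixed.

\medskip\noindent{\bf Step 2.} It remains to exclude energy in the necks between these regions. Let $\zeta$ be a cutoff at scale $R_n$, equal to $1$ for $r\le r_*R_n$ and to $0$ for $r\ge2r_*R_n$. We drop the index $n$ from $\phi$ and $w$, and set
\[
Y(t)=\int\zeta\Big(w_r^2+\frac{w^2}{r^2}\Big)r\,dr,\qquad
X(t)=\int\Big(\phi_r(\zeta\sin\phi\cos\phi)_r+\zeta\frac{\sin^2\phi\cos^2\phi}{r^2}\Big)r\,dr .
\]
We claim that, with a constant $E_*$,
\begin{equation}\label{expand}
X=Y+o(1),\qquad \int\zeta\,\fe\,r\,dr=E_*+\frac12Y+\frac12\int\zeta\phi_t^2\,r\,dr+o(1).
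\end{equation}
On the regions of Step 1 we use strong convergence. A complete stationary profile contributes zero to $X$, because $X=-\int\cT(\phi)\zeta\sin\phi\cos\phi\,r\,dr$. On each remaining interval, $\phi-m\pi$ differs from $w$ by $O(1/M)+o(1)$ in both $\cH$ and $L^\infty$. There we may replace the trigonometric functions by their leading terms. Letting $n\to\infty$ and then $M\to\infty$ proves \eqref{expand}.

The equation gives
\[
\frac d{dt}\int\zeta\phi_t\sin\phi\cos\phi\,r\,dr=-X+\int\zeta\big(\phi_t^2\cos2\phi+F\sin\phi\cos\phi\big)r\,dr .
\]
Average it against a smooth nonnegative bump function on $[0,R_n^2]$. Since $\|\zeta\|\le CR_n$, \eqref{seq} shows that the averages of $X$ and of $\|\phi_t\|^2$ tend to zero. So the average of $\int\zeta\,\fe\,r\,dr$ tends to $E_*$. By \eqref{locen}, the oscillation of this quantity on $|t|\le LR_n^2$ is $o(1)$. Now \eqref{expand} gives \eqref{rem}. \endpf

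\section{A monotonicity formula along the trajectory $\la(t)$}\label{sec5}

In this section and the next, all constants are absolute unless stated otherwise.

\begin{proposition}\label{mono}
There are $\ve_0,C>0$ with the following property. Let $\phi$ solve $\phi_{tt}=\cT(\phi)+f$ on $(0,\infty)\times I$, where $I$ is a compact interval. Assume that $\phi(0,t)\in\pi\Z$, that $\phi-\phi(0,t)$ has the regularity of a strong solution, and that $\phi=\pi$ outside a fixed bounded interval of $r$. Let $0<\ve\le\ve_0$. Suppose that for each $t$ there is $\ell(t)>0$ such that $w=\phi-Q_\ell$ satisfies
\begin{equation}\label{hyp}
\|\phi_t\|\le\ve,\qquad -\ve\le w\le4,\qquad \int_0^\infty\min\Big(1,\frac r\ell\Big)\Big(w_r^2+\frac{w^2}{r^2}\Big)r\,dr\le\ve^2 .
\end{equation}
Then there are a $C^1$ function $\la(t)$ and a Lipschitz function $\mathcal N(t)$ such that
\[
|\la/\ell-1|\le C\ve,\qquad |\dot\la|\le C\|\phi_t\|,\qquad |\mathcal N|\le C\ve^2,
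\]
and, for almost every $t$,
\begin{equation}\label{monoeq}
\frac d{dt}\Big[\int_0^\infty\phi_t(1-\cos Q_\la)\,dr+\mathcal N\Big]\ge\frac{\dot\la^2}\la+\int_0^\infty f(1-\cos Q_\la)\,dr-C\ve\|f\| .
\end{equation}
\end{proposition}

The hypothesis \eqref{hyp} allows further bubbles at scales much smaller than $\ell$. The essential feature of \eqref{monoeq} is that it has no error of size $\ve^2/\la$.

We define weights depending on $s=\log y$ and on four parameters: $S,N$ large and $\delta,\vartheta$ small. Integrals written without a differential are taken in $s$ over $\R$. Fix a smooth function $\eta_0$ such that $\log\eta_0$ is concave, equals $s+1$ for $s\le-2$, and equals $0$ for $s\ge0$. Then $\eta_0$ is nondecreasing and $\eta_0''\le\eta_0$. Fix an even mollifier $\rho\ge0$ supported in $[-1,1]$, and write $\overline{G}=\rho*G$. Put
\[
\eta=\delta\,\eta_0(s+S)+(1-\delta)\,\eta_0\big(\tfrac54(s+S)\big),\qquad
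B=\frac1N\int_N^{2N}\frac{ds'}{1+e^{s-s'}},\qquad A=\overline B,
\]
and
\begin{gather*}
\kappa=A-1+\eta,\qquad c=\kappa+\tfrac12A_s,\qquad k_1=\kappa+A_s,\qquad z=(1+A)J^2-\frac{A_s}{1+y^2},\\
a=-\tfrac12B_s>0,\qquad q=\min(a,\vartheta B).
\end{gather*}
For a function $u(s)$ define $u^\sharp(s)=\int_{s-1}^{s+1}|u(s')|\,ds'$ and
\[
n=\tfrac12\big(\sin(2Q+2u)-\sin2Q\big),\qquad U=\tfrac12\big(\sin^2(Q+u)-\sin^2Q-u\sin2Q\big),
\]
\begin{gather*}
\mathcal G[u]=\int\Big(k_1u_s^2+cun-\tfrac12c_{ss}u^2-A_sU+(1+A)J(u\cos2Q-n)\Big),\\
\cD[u]=\int(k_1u_s^2+\kappa u^2).
\end{gather*}

\begin{lemma}\label{coer}
Given $C_\rho>0$, the parameters can be fixed so that the following hold.

\smallskip\noindent{\rm(a)} We have $\kappa\asymp\min(y,y^{-1})$, $k_1\asymp\min(y,y^{-2})$, $|z|+|z_s|\le C\min(y,y^{-2})$, and
\[
A+|c|+q\le\frac C{1+y},\qquad |A+A_s|+|c+c_s|+|q+q_s|\le\frac C{1+y^2}.
\]
{\rm(b)} We have
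\[
\frac14\int(1-\eta)y^2J^2+\int\frac{\big(q\,\overline{yJ}-2a\big)^2}{4q}\le\frac12 .
\]
{\rm(c)} There are $c_0,\ve_1>0$ such that
\[
\mathcal G[u]-C_\rho\int q\,(u^\sharp)^2\ge c_0\cD[u]
\]
whenever $u_s\in L^2(ds)$, $\int uyz=0$, $-\ve_1\le u\le5$, and $|u|\le\ve_1\max(1,y^{-1/2})$.
\end{lemma}

We prove this lemma in Section \ref{sec6}. The constant $C_\rho$ is the one in Step 3 below, and it depends only on $\rho$.

\medskip\noindent{\bf Proof of Proposition \ref{mono}.}

\medskip\noindent{\bf Step 1. The trajectory.} For $\la>0$ put $y=r/\la$ and $u=\phi-Q_\la$. We choose $\la(t)$ so that
\[
\Phi(\la,t):=\int uyz=0 .
\]
By \eqref{QJ}, $\int yJ^3=2$ and $AyJ^3+\frac12A_sy^2J^2=\frac12(Ay^2J^2)_s$. Since $(1+y^2)^{-1}=1-\frac12yJ$, we get
\begin{equation}\label{z0}
z_0:=\int yJz=2-\int A_s\,yJ\ge2 .
\end{equation}
Sobolev's inequality on unit intervals of $s$ and \eqref{hyp} give $|w|\le C\ve\max(1,(r/\ell)^{-1/2})$. Hence $\Phi(\ell,t)=O(\ve)$ and, for $\la$ near $\ell$,
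\[
\la\partial_\la\Phi=z_0-\int u(yz)_s=z_0+O(\ve+|\log(\la/\ell)|).
\]
So $\Phi$ has a unique zero with $\la/\ell$ in a fixed neighborhood of $1$, and $\la/\ell=1+O(\ve)$. The map $t\mapsto\phi(\cdot,t)$ is continuous in $L^\infty$. The pointwise bound on $w$, at $r=\max(\ell(t),\ell(t'))$, therefore gives $\ell(t')/\ell(t)=1+O(\ve)$ for $t'$ near $t$. The implicit function theorem now shows that $\la\in C^1$. For this choice of $\la$,
\begin{equation}\label{ubd}
-C\ve\le u\le5,\qquad |u|\le C\ve\max(1,y^{-1/2}),\qquad \int\min(1,y)(u_s^2+u^2)\le C\ve^2 .
\end{equation}
Put $b=-\dot\la$ and $\Pi=r\phi_t$, so that $\int\Pi^2=\|\phi_t\|^2$. Time derivatives are always taken at fixed $r$. Thus $\partial_ts=b/\la$ and $ru_t=\Pi-b\,yJ$. Differentiating $\Phi=0$ gives
\begin{equation}\label{beq}
\int\Pi z=(z_0+O(\ve))\,b,\qquad |b|\le C\|\phi_t\| .
\end{equation}

\noindent{\bf Step 2. The functional.} Define $\mathcal M=\mathcal M_1+\mathcal M_2$, where
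\[
\mathcal M_1=\frac1\la\int_0^\infty\phi_t\,(J-Au_s-cu)\,r\,dr,\qquad
\mathcal M_2=\frac1\la\int q\;\overline\Pi\;\overline{ru}.
\]
The bar is a convolution in $\log r$, so it commutes with $\partial_t$. Also $|\overline{ru}|\le C\la y\,u^\sharp$. The term of $\mathcal M_1$ containing $J$ is $\int\phi_t(1-\cos Q_\la)\,dr$. Let $\mathcal N$ be the rest of $\mathcal M$. By Lemma \ref{coer}(a) and \eqref{ubd}, $|\mathcal N|\le C\ve\|\phi_t\|$. With $f$ in place of $\phi_t$, the same bound shows that $f$ contributes at least
\begin{equation}\label{fterm}
\int_0^\infty f(1-\cos Q_\la)\,dr-C\ve\|f\|
\end{equation}
to $\dot{\mathcal M}$. We split the other terms of $\la\dot{\mathcal M}$ into three groups $T_1,T_2,T_3$.

\medskip\noindent{\bf Step 3. The terms $T_1$ containing $\cT(\phi)$.} We have $r^2\cT(\phi)=u_{ss}-n$. So $\mathcal M_1$ contributes
\[
\int(u_{ss}-n)(J-Au_s-cu)=\mathcal G[u].
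\]
Here we integrated by parts, using $J_{ss}=J\cos2Q$ and $\frac{d}{ds}U=nu_s+J(n-u\cos2Q)$. There are no boundary terms. Indeed, as $s\to-\infty$ we have $u_s\to0$, $u\to\phi(0,t)\in\pi\Z$ and $U\to0$, while $u=\pi-Q$ for large $s$.

In $\mathcal M_2$ we move two derivatives onto the mollifier and use $|n|\le|u|$. This gives $|\overline{r\cT(\phi)}|\le Cu^\sharp/(\la y)$. Hence, with $C_\rho$ depending only on $\rho$, Lemma \ref{coer}(c) gives
\begin{equation}\label{T1}
T_1\ge\mathcal G[u]-C_\rho\int q\,(u^\sharp)^2\ge c_0\cD[u].
\end{equation}

\noindent{\bf Step 4. The terms $T_2$ in which $\partial_t$ falls on $u$ or on $J/\la$.} For any weight $G(s)$,
\begin{equation}\label{move}
\partial_t(G/\la)=b\la^{-2}(G+G_s).
\end{equation}
We use this for $G=J$, substitute $u_t=\phi_t-bJ/\la$, and integrate the term $\phi_t\partial_s\phi_t$ by parts. The contribution of $\mathcal M_1$ is
\begin{align*}
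&\int\big(A+\tfrac12A_s-c\big)\Pi^2+b\int\Pi\big(J^2+y(AJ_s+cJ)\big)\\
&\qquad=\int(1-\eta)\big(\Pi^2-b\,\Pi\,yJ\big)+b\int\Pi(z+A_s)\\
&\qquad=\int(1-\eta)\big(\Pi^2-b\,\Pi\,yJ\big)+(2+O(\ve))b^2+b\int A_s(\Pi-b\,yJ).
\end{align*}
The last line follows from \eqref{z0} and \eqref{beq}. Put $X=\overline\Pi-b\,\overline{yJ}=\partial_t\overline{ru}$. Since $A_s=-2\overline a$, the last integral term equals $-2b\int aX$. The contribution of $\mathcal M_2$ is $\int q(X+b\,\overline{yJ})X$. Completing the squares in $\Pi$ and in $X$, and using Lemma \ref{coer}(b), we obtain
\begin{equation}\label{T2}
T_2\ge\big(\tfrac32-C\ve\big)b^2 .
\end{equation}

\noindent{\bf Step 5. The terms $T_3$ in which $\partial_t$ falls on $A/\la$, $c/\la$ or $q/\la$.} By \eqref{move} and Lemma \ref{coer}(a),
\begin{equation}\label{T3}
|T_3|\le C|b|\int|\Pi|\,\frac{y}{1+y^2}\big(|u_s|+|u|+u^\sharp\big)\le C\ve|b|\,\cD[u]^{1/2}.
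\end{equation}
For small $\ve_0$, \eqref{T1}, \eqref{T2} and \eqref{T3} give $T_1+T_2+T_3\ge b^2$. With \eqref{fterm}, this proves \eqref{monoeq}. \endpf

\section{Proof of coercivity Lemma \ref{coer}}\label{sec6}

The quadratic part of $\mathcal G$ is $\int(k_1u_s^2+k_0u^2)$, where
\[
k_0=\kappa\cos2Q-\tfrac12c_{ss}+2(1+A)J^2\cos Q .
\]
We first treat the model case $A=\eta=1$.

\begin{lemma}\label{model}
Let $W=\cos2Q+4J^2\cos Q$. There are $c_1,C_1>0$ such that, for all $u\in H^1(\R)$,
\[
\int(u_s^2+Wu^2)\ge c_1\|u\|_{H^1}^2-C_1\Big(\int u\,yJ^2\Big)^2 .
\]
\end{lemma}

\pf By density, and after subtracting a multiple of a fixed test function, we may assume that $u\in C_c^\infty$ and $\int uyJ^2=0$. Put $x=\tanh s=-\cos Q$ and $u=JG(x)$. Then $\int_{-1}^1G(1+x)\,dx=0$, and
\[
\int(u_s^2+Wu^2)=\cD_0-4\int_{-1}^1x(1-x^2)G^2dx,
\]
where $\cD_0=\int(u_s^2+u^2\cos2Q)=\int_{-1}^1(1-x^2)^2G_x^2\,dx$. The constraint gives
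\[
G(x)=\int_{-1}^x\frac{(1+\xi)^2}4\,G'(\xi)\,d\xi-\int_x^1\frac{(1-\xi)(3+\xi)}4\,G'(\xi)\,d\xi .
\]
By the Cauchy-Schwarz inequality,
\[
G(x)^2\le\cD_0\Big(\int_{-1}^x\frac{d\xi}{4(1-\xi)^2}+\int_x^1\frac{d\xi}{(1+\xi)^2}\Big)
=\cD_0\Big(\frac{1+x}{8(1-x)}+\frac{1-x}{2(1+x)}\Big).
\]
Therefore
\[
4\int_0^1x(1-x^2)G^2dx\le\cD_0\int_0^1\Big(\frac{x(1+x)^2}2+2x(1-x)^2\Big)dx=\frac78\cD_0 .
\]
So the form is at least $\cD_0/8$. The same pointwise bound gives $\|u\|_{H^1}^2=\cD_0+2\int_{-1}^1(1-x^2)G^2dx\le C\cD_0$. \endpf

\noindent{\bf Proof of Lemma \ref{coer}.} We choose the parameters in the order $S,\delta,\vartheta,N$, with $\delta,\vartheta<1/2$. Here $o(1)$ refers to $N\to\infty$.

\medskip\noindent{\bf Step 1. Pointwise bounds.} Both $A$ and $B$ are averages of translates of $A_0=(1+e^s)^{-1}$, with shifts in $[N-1,2N+1]$. We have $A_0+A_0'=A_0^2$ and
\[
\big(A_0+\tfrac12A_0'\big)''=\tfrac12A_0(1-A_0)(1+2A_0-6A_0^2)\le\tfrac7{12}A_0 .
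\]
Hence
\[
\frac1{1+y}\le A\le1,\qquad -A<A_s<0,\qquad \big(A+\tfrac12A_s\big)_{ss}\le\tfrac7{12}A,
\]
and $|\partial_s^i(A-1)|\le Ce^{-N}y$ for $0\le i\le3$. As $s\to\infty$, $A\asymp y^{-1}$ and $A+A_s\asymp y^{-2}$, and the derivative of $A+A_s$ is $O(y^{-2})$. The same holds for $B$, and $q=\vartheta B$ for large $s$.

Next, $\eta=1$ for $s\ge-S$, $\eta_{ss}\le\frac{25}{16}\eta$, and $\eta/y\to\delta e^{S+1}$ as $s\to-\infty$. So, uniformly for $s\le S$,
\[
\kappa,\ k_1,\ c=(1+o(1))\eta,\qquad c_{ss}=\eta_{ss}+o(1)\eta .
\]
These facts prove (a). For $S$ large and then $N$ large, they also give
\begin{equation}\label{ext}
k_0\ge\kappa/8\quad\text{for }|s|\ge S,\qquad \kappa\ge C^{-1}\min(y^{5/4},y^{-1}),
\end{equation}
with $C$ independent of the parameters. For $s\le-S$ we used $\cos Q>0$ and $1-\frac{25}{32}>\frac18$. For $s\ge S$ we used $\kappa=A$ and $J^2\le8A/y$. On $[-S,S]$, we have $k_1,\kappa\to1$ and $k_0\to W$ uniformly.

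\medskip\noindent{\bf Step 2. The choice of $S$.} Let $\chi_S$ be a cutoff equal to $1$ on $|s|\le S/2$ and to $0$ on $|s|\ge S$, with $|\chi_S''|\le CS^{-2}$. Then
\[
\int_{-S}^S(u_s^2+Wu^2)=\int\big((\chi_Su)_s^2+W(\chi_Su)^2\big)+\int_{-S}^S(1-\chi_S^2)(u_s^2+Wu^2)+\int\chi_S\chi_S''u^2 .
\]
For large $S$ we have $W\ge1/2$ on $|s|\ge S/2$. Lemma \ref{model} and Step 1 therefore give
\[
\int(k_1u_s^2+k_0u^2)\ge4c_0\cD[u]-C_1\Big(\int\chi_Su\,yJ^2\Big)^2,
\]
with $c_0>0$ independent of the parameters. If $\int uyz=0$, then
\[
\Big(\int\chi_Su\,yJ^2\Big)^2\le\cD[u]\int\frac{(\chi_SyJ^2-yz/2)^2}{\kappa}.
\]
As $N\to\infty$, $yz\to2yJ^2$ pointwise, and $0\le yz\le C\min(y^2,y^{-1})$ uniformly. By \eqref{ext} and dominated convergence, the last integral is at most $Ce^{-S/2}+o(1)$. Fix $S$ so large that $\int_{-\infty}^{-S}y^2J^2\le1$ and, for each $\delta$ and all large $N$,
\begin{equation}\label{quad}
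\int(k_1u_s^2+k_0u^2)\ge3c_0\cD[u]\qquad\text{whenever }\int uyz=0 .
\end{equation}

\noindent{\bf Step 3. The choice of $\delta$.} We have the identity
\[
u\cos2Q-n=(u-\sin u\cos u)\cos2Q+\sin^2u\,\sin2Q .
\]
So the integrand of $\mathcal G$ minus its quadratic part is
\[
\mathcal R=(1+A)J\,(u-\sin u\cos u)\cos2Q+O\big((|c|+|A_s|+J^2)|u|^3\big),
\]
with an absolute constant, for all real $u$. On $[0,5]$ we have $u-\sin u\cos u\ge C^{-1}u^3$. Also
\[
\limsup_{s\to-\infty}\frac{|c|+|A_s|+J^2}{J}\le\delta e^{S+1}+Ce^{-N}.
\]
Fix $\delta$ small. For large $N$ there is then $s_1$ such that $\mathcal R\ge0$ whenever $s\le s_1$ and $0\le u\le5$. This is the step that handles the smaller bubbles. At every other point, the hypotheses of (c) give $|u|\le C\ve_1$ and $|\mathcal R|\le C\ve_1\kappa u^2$, where $C$ now depends on the parameters. Since $\ve_1$ is chosen last, we can arrange
\begin{equation}\label{nonl}
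\int\mathcal R\ge-c_0\cD[u].
\end{equation}

\noindent{\bf Step 4. The choice of $\vartheta$ and $N$.} We have $q\le\min(Ce^{-N}y,\vartheta B)$. For large $N$ this gives $q(s')\le C\vartheta\kappa(s)$ whenever $|s-s'|\le1$, with $C$ absolute. So $\int q(u^\sharp)^2\le C\vartheta\cD[u]$. Fix $\vartheta$ with $CC_\rho\vartheta\le c_0$. Then \eqref{quad} and \eqref{nonl} prove (c).

The first term in (b) is at most $1/4$, by the choice of $S$. The second is at most
\[
\frac12\int a\,\big(2-\overline{yJ}\big)^2+2\int\frac{(a-q)^2}q .
\]
The first of these integrals is $O(e^{-N})$, since $0\le2-\overline{yJ}\le C/(1+y^2)$. For the other, note that $a\le B/2$ and $a\le1/(2N)$. Its integrand vanishes unless $a>\vartheta B$. In that case $B<1/(2N\vartheta)$ and $(a-q)^2/q\le a/(2\vartheta)$. Since $a=-B_s/2$, the integral is at most $1/(8N\vartheta^2)$. Taking $N$ large proves (b). \endpf

\section{Differential inequality and blowup}\label{sec7}

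\noindent{\bf Proof of Theorem \ref{local}.} We return to the sequence \eqref{seq} and its decomposition in Proposition \ref{bubbles}.

\medskip\noindent{\bf Step 1. Two bubbles with the same orientation.} We have
\[
\phi_\infty(1)=\pi(\iota_1+\dots+\iota_K)+\iota_{K+1}Q(1/\la_*).
\]
If no two consecutive $\iota_j$ were equal, this number would lie in $[-\pi,\pi]$, contrary to \eqref{top}. Let $j\le K$ be the least index with $\iota_j=\iota_{j+1}$. Put
\[
\mu=\la_{j+1}(0),\qquad \tau=\mu(1+\mu)\le LR_n^2,\qquad \phi=\iota_j\big(\phi_n-\pi(\iota_1+\dots+\iota_{j-1})\big).
\]
Then $\la_{j+1}(t)/\mu\to1$ uniformly on $[0,\tau]$. This is trivial if $j=K$. Otherwise Lemma \ref{static} shows that a cluster stays at $(1+o(1))\mu$ throughout $[0,\tau]$, and \eqref{scales} shows that its index cannot change.

Fix a small $r_0>0$ with $2r_0\la_*\le r_*$. Below, $C$ is independent of $r_0$ and $n$, and $o(1)$ refers to $n\to\infty$. Uniformly for $t\in[0,\tau]$, on $r\le2r_0\mu$,
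\begin{equation}\label{shape}
\phi=\sum_{i<j}(-1)^{j-i-1}(\pi-Q_{\la_i})+Q_{\la_j}+Q_\mu+o(1)\qquad\text{in }\cH\cap L^\infty .
\end{equation}
The alternating sum takes values in $[0,\pi]$, because $\pi-Q_{\la_i}$ increases with $i$. Its weighted norm in \eqref{hyp}, with $\ell=\la_j$, tends to zero.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_0=\chi(r/(r_0\mu))$ and
\[
\tilde\phi=\pi+\chi_0(\phi-\pi).
\]
By \eqref{shape} and \eqref{rem}, for large $n$ the function $\tilde\phi$ satisfies \eqref{hyp} with $\ell=\la_j$ and $\ve=Cr_0$. Let $\la$ and $\mathcal N$ be given by Proposition \ref{mono}. Then $\la/\mu\to0$ uniformly.

\medskip\noindent{\bf Step 2. The force of the outer bubble.} The equation for $\tilde\phi$ has $f=\iota_j\chi_0F+f_0$, where
\[
f_0=-2\chi_0'\phi_r-\frac{(r\chi_0')'}r(\phi-\pi)+\frac{\sin(2\chi_0(\phi-\pi))-\chi_0\sin(2(\phi-\pi))}{2r^2}.
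\]
This function is supported in $r_0\mu\le r\le2r_0\mu$. There $\phi-\pi=Q_\mu+o(1)$ in $\cH\cap L^\infty$, and $Q_\mu=2r/\mu+O(r^3/\mu^3)$. Since $\int\chi_0'\,dr=-1$ and $\int(r\chi_0')'dr=0$,
\begin{equation}\label{force}
\|f_0\|\le\frac C\mu,\qquad \int_0^\infty f_0(1-\cos Q_\la)\,dr=\frac{8+O(r_0^2)+o(1)}\mu .
\end{equation}

\noindent{\bf Step 3. The viscous force.} Let $m_0=\chi_0(1-\cos Q_\la)$. Then $0\le m_0\le2$, $\int m_0\,dr\le4r_0\mu$, and $\int|\partial_tm_0|\,dr\le C|\dot\la|$. Put
\[
\mathcal Y=\int\phi\,m_0\,dr,\qquad \mathcal Z=\iota_j\int\big(\Gamma(\phi_n)+\beta(\phi_n)H\big)m_0\,dr .
\]
By Lemmas \ref{energy} and \ref{lemH}, $|\mathcal Y|+|\mathcal Z|\le Cr_0\mu$. Moreover, \eqref{Fform} and the bound $\int|\phi_tH|\,dr\le\|\phi_t\|\,\|H/r\|$ give
\[
\iota_j\int Fm_0\,dr=-\dot{\mathcal Z}+O(\|\phi_t\|).
\]
The bracket in \eqref{monoeq} equals $\dot{\mathcal Y}+\mathcal N_1$, where $\mathcal N_1=\mathcal N-\int\phi\,\partial_tm_0\,dr=O(r_0)$. For small $r_0$ and large $n$, \eqref{monoeq} and \eqref{force} thus yield
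\begin{equation}\label{final}
\frac d{dt}\big(\dot{\mathcal Y}+\mathcal N_1+\mathcal Z\big)\ge\frac7\mu-C\big(\|\partial_t\phi_n\|+\|\partial_rv_n\|\big)\qquad\text{on }[0,\tau].
\end{equation}

\noindent{\bf Step 4. The contradiction.} Multiply \eqref{final} by $\xi(t/\tau)$, where $0\le\xi\in C_c^\infty(0,1)$ has integral one, and integrate by parts. The left side is at most $Cr_0(\mu/\tau+1+\mu)\le Cr_0(1+\mu)$. By \eqref{seq}, the right side is at least $7\tau/\mu-o(\sqrt\tau)=(7-o(1))(1+\mu)$. This is impossible for small $r_0$. \endpf

\noindent{\bf Proof of Theorem \ref{main}.} For $1\le R<\infty$, apply Theorem \ref{local} at the wall. For $R<1$, pass to $\phi(Rr,Rt)$ and $Rv(Rr,Rt)$. This gives the unit tube with coefficients $(g/R,h,R\gamma_1)$, which still satisfy \eqref{pos}.

Let $R=\infty$, so that $|\Theta|\ge2\pi$, and suppose that the solution is global. Take $C_*$ from Theorem \ref{local} with $\delta_*=\pi/2$. Given a small $\delta>0$, choose $t_0$ so that the dissipation after $t_0$ is at most $\delta^2$. Then choose $R_1\ge1$ so that the energy on $r\ge R_1/2$ at time $t_0$ is at most $\delta$. By \eqref{locen}, for $t_0\le t\le t_0+(C_*+1)R_1^2$,
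\[
\int_{R_1}^\infty\fe\,r\,dr\le\delta+C\delta^2+C\delta\sqrt{C_*+1}<1 .
\]
Then \eqref{bog} gives $|\phi(R_1,t)-\Theta|<\pi/2$ on this interval. This contradicts Theorem \ref{local}. In all cases, the statement about the axis follows from Proposition \ref{lwp}. \endpf

\noindent{\bf Proof of Theorem \ref{sharp}.} For $R=\infty$, use Theorem \ref{main} and the stationary solutions $0,\pm Q$. For $R<\infty$, put $s=\log(r/R)$ and write
\[
E=1-\cos\Theta+\frac12\|\phi_t\|^2+\frac12\|v\|^2+\frac12\int_{-\infty}^0(\phi_s-\sin\phi)^2ds .
\]
Suppose that $E(0)\le1-\cos\Theta+\delta$. At every time, $\phi_s=\sin\phi$ up to an error of size $\sqrt{2\delta}$ in $L^2(ds)$, and $\phi=\Theta$ at $s=0$. So, as $\delta\to0$, $\phi$ tends to $2\arctan(\frac rR\tan\frac\Theta2)$ on compact intervals of $s$, uniformly in time. Choosing first $r_1$ and then $\delta$ small makes $|\phi(r_1,t)|$ as small as we wish. The energy on $r\le r_1$ is at most $1-\cos\phi(r_1,t)+\delta$. By \eqref{bog}, $|\phi|\le\delta_0/2$ on $r\le r_1$ for all $t<T^*$. Proposition \ref{lwp} gives $T^*=\infty$. \endpf

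\begin{remark}\label{lower}\rm
For a cutoff $\zeta\ge0$, \eqref{pos} gives
\[
\frac d{dt}\int\zeta\Big(\fe+\frac{v^2}2\Big)r\,dr\le-\int\zeta'(\phi_r\phi_t+v\Sigma)\,r\,dr .
\]
For the data $\phi_0=\Theta r/R$, $\phi_1=v_0=0$, the energy on $r\le\delta R$ is therefore at most $C\delta^2+C\sqrt t/(\delta R)$. By \eqref{bog} and Proposition \ref{lwp}, $T^*\ge C^{-1}R^2$.
\end{remark}

\begin{appendices}
\section{Derivation of the reduced system \eqref{sys}}\label{appA}

Under \eqref{ansatz}, $\bd=\sin\phi\,\be_r+\cos\phi\,\be_z$. Put $\mathbf n=\cos\phi\,\be_r-\sin\phi\,\be_z$. All transport terms vanish, and
\[
D=\frac{v_r}2(\be_z\otimes\be_r+\be_r\otimes\be_z),\qquad \omega=\frac{v_r}2(\be_z\otimes\be_r-\be_r\otimes\be_z).
\]
Therefore
\[
\bN=\Big(\phi_t+\frac{v_r}2\Big)\mathbf n,\qquad \mathbf n\cdot D\bd=\frac{v_r}2\cos2\phi,\qquad \mathbf n\cdot(\bd_{tt}-\Delta\bd)=\phi_{tt}-\cT(\phi).
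\]
The $\be_\theta$ components of both equations in \eqref{EL} vanish. The radial component of the momentum equation determines $P$, and the axial component is $v_t=r^{-1}(r\sigma_{zr})_r$. Substitution gives $\sigma_{zr}=gv_r+h\phi_t$, where
\begin{equation}\label{gh}
g=\frac{\alpha_1\sin^22\phi+2\alpha_4+\alpha_5+\alpha_6+\gamma_1+2\gamma_2\cos2\phi}4,\qquad h=\frac{\gamma_1+\gamma_2\cos2\phi}2 .
\end{equation}
The $\mathbf n$ component of the director equation is the second equation of \eqref{sys}.

To check \eqref{pos}, put $x_1=\frac12\xi_1\sin2\phi$, $x_2=\frac12\xi_1\cos2\phi$ and $x_3=\xi_2+\frac12\xi_1$. The form in \eqref{pos} equals
\[
(\alpha_1+2\alpha_4+\alpha_5+\alpha_6)x_1^2+(2\alpha_4+\alpha_5+\alpha_6)x_2^2+2\gamma_2x_2x_3+\gamma_1x_3^2,
\]
which is positive definite by \eqref{leslie}.

If $\theta$ is replaced by $k\theta$ in the director, $\nabla v$ is still parallel to $\be_r$. For the coefficients of \cite{CHX}, the component of the director equation along $(-\sin k\theta,\cos k\theta,0)$ then reads $v_r\cos\phi\,\sin((k-1)\theta)=0$. This extra constraint disappears only for $k=1$.

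\section{Local existence and a continuation criterion}\label{appB}

\noindent{\bf Proof of Proposition \ref{lwp}.} Write the director equation as
\[
\phi_{tt}-\Delta_1\phi=\mathcal K(\phi)+F,\qquad \mathcal K(\phi)=r^{-2}\int_0^\phi2\sin^2\xi\,d\xi .
\]
Elliptic regularity for $\phi e^{i\theta}$ gives, near the axis,
\begin{equation}\label{hold}
|\phi|\le Cr^{3/4}(\|\Delta_1\phi\|+\|\phi\|_\infty).
\end{equation}
For the difference $(\hat v,\hat\phi)$ of two solutions, put $Z=\|\hat v\|^2+\|\hat\phi_t\|^2+\|\hat\phi\|_\cH^2$. Test the equations with $\hat v$ and $\hat\phi_t$, and use \eqref{pos} and $\|\hat\phi\|_\infty\le\|\hat\phi\|_\cH$. This gives
\begin{equation}\label{diff}
\dot Z+c_*\|\hat v_r\|^2\le C(\|v_r\|^2+\|\phi_t\|^2)Z+2\|\hat{\mathcal K}\|\,\|\hat\phi_t\| .
\end{equation}
Since $\|\hat\phi/r\|_{L^4(r^3dr)}\le\|\hat\phi\|_\cH$, H\"older's inequality gives $\|\hat{\mathcal K}\|\le C\Lambda\|\hat\phi\|_\cH$. Here $\Lambda(t)$ is the sum of the quantities $\|\phi/r\|^2_{L^8(r^3dr)}$ for the two solutions. It is locally bounded by \eqref{hold}, so strong solutions are unique.

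For existence, replace $\mathcal K$ by
\[
\mathcal K_M(\phi)=\int_0^\phi\min\big(2r^{-2}\sin^2\xi,\ M/r\big)\,d\xi ,
\]
with $M$ so large that $\mathcal K_M(\phi_0)=\mathcal K(\phi_0)$. Then $\|\hat{\mathcal K}_M\|\le M\|\hat\phi\|_\cH$. Apply the Galerkin method to $(v,\phi-\phi_0)$ in $V_0\times V_1$, with subspaces that contain $v_0$ and $\phi_1$. The basic energy estimate bounds the approximations and $\int\|v_r\|^2dt$ on finite intervals. Applied to time translates, \eqref{diff} bounds
\[
Z_1=\|v_t\|^2+\|\phi_{tt}\|^2+\|\phi_t\|_\cH^2\qquad\text{and}\qquad\int\|v_{tr}\|^2dt,
\]
since $Z_1(0)$ is controlled by the norms in \eqref{adm}. The angles converge locally uniformly, so the limit solves the truncated system. The equation then bounds $\|\Delta_1\phi\|$.

On a short interval $[0,t_M]$, the resulting bound on $\|\Delta_1\phi\|+\|\phi\|_\infty$ depends on the data but not on $M$. By \eqref{hold}, we can choose $M$ so that $2\min(1,\phi^2)\le Mr$ on this interval. The truncation is then inactive. So a strong solution exists for a time that depends only on the norms of the data.

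Now suppose that $T^*<\infty$ and that $|\phi|\le\delta_0\le1$ for $r\le2r_1$ and $T_1\le t<T^*$. Regard $\Psi=\chi(r/r_1)\phi/r$ as a radial function on $\R^4$. Its $\dot H^1\times L^2$ norm is bounded in terms of the energy, and $\|\Psi\|_{L^4}\le C\delta_0^{1/2}$. Also
\[
|\Box\Psi|\le C|\Psi|^3+G,\qquad \|G\|_{L^2(\R^4)}\le C\|F\|+C(r_1).
\]
By \eqref{en}, after increasing $T_1$ we have $\|G\|_{L^1_tL^2_x}\le1$. We use the Strichartz estimate on $\R^{1+4}$ from \cite{KT},
\[
\|\Psi\|_{L^2_tL^8_x}\le C\big(\|\nabla_{t,x}\Psi(T_1)\|_{L^2}+\|\Box\Psi\|_{L^1_tL^2_x}\big),
\]
together with $\|\Psi^3\|_{L^2}\le\|\Psi\|_{L^4}\|\Psi\|_{L^8}^2$. For $Y(t)=\|\Psi\|_{L^2([T_1,t];L^8)}$ they give $Y\le C(1+\delta_0^{1/2}Y^2)$, where $C$ depends only on the energy bound. If $\delta_0$ is small, $Y$ stays bounded by continuity. Hence $\|\phi/r\|^2_{L^8(r^3dr)}$ is integrable up to $T^*$.

Applying \eqref{diff} to time translates now bounds $Z_1$ on $[0,T^*)$. Then $\partial_t\mathcal K(\phi)\in L^1_tL^2$, and the equations bound all the norms in \eqref{adm}. So the solution extends beyond $T^*$, a contradiction. \endpf
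\end{appendices}

\end{document}
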